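\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\covol}{covol}

\title{Degree $4$ maps and quartic points on $X_0^+(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Orli\'c's classification of the curves $X_0^+(N)$ of gonality at most $4$ from $\Q$ and $\C$ to every field of characteristic $0$, and we find all $N$ for which $X_0^+(N)$ has infinitely many quartic points. We also decide when $X_0^+(N)$ has infinitely many points of degree at most $4$ over a number field $K$, provided that no prime whose square divides $N$ ramifies in $K$. For squarefree levels this covers all number fields.
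\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective curve $C$ over a field $k$, write $\gon_kC$ for the smallest degree of a non-constant function in $k(C)$. Over a number field, a function of degree $d$ gives infinitely many points of degree $d$. The converse fails, so proving that there are finitely many such points is stronger than bounding the gonality.

We consider the quotient $X_0^+(N)$ of $X_0(N)$ by the involution $w_N$. The hyperelliptic, trigonal and bielliptic curves in this family were listed by Furumoto and Hasegawa \cite{FH}, Hasegawa and Shimura \cite{HS}, and Jeon \cite{Je}. Orli\'c \cite{Or} found the tetragonal ones over $\Q$ and over $\C$, and later treated the other Atkin--Lehner quotients (see \cite{Or2}). By \cite{Or} and the earlier lists, $\gon_\Q X_0^+(N)\leq4$ exactly when $N$ lies in
\begin{align*}
\T=\{&1\text{--}129,131,133\text{--}149,151\text{--}153,155\text{--}167,169,171,173,175\text{--}177,179,181,\\
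&183\text{--}185,188,191\text{--}195,197,199,200,203,205\text{--}207,209,211,213,215,221,\\
&223,224,227,229,239,241,251,257,263,269,279,281,284,287,299,311,359\},
\end{align*}
and $\gon_\C X_0^+(N)\leq 4$ exactly when $N\in\T\cup\{243,271\}$. (The level $153$ is missing from the statement of \cite[Theorem 1.3]{Or}, but a function of degree $4$ on $X_0^+(153)$ is constructed in that paper.)

Less is known about points. Bars and Dalal \cite{BD} treated cubic points on $X_0^+(N)$ over $\Q$. Quartic points on $X_0(N)$ were treated by Hwang and Jeon \cite{HJ} and by Derickx and Orli\'c \cite{DO}, and maps of small degree from $X_0(N)$ to elliptic curves by Derickx, Jeon, Kwon and Orli\'c \cite{DJKO}. To our knowledge, the quartic case was open for $X_0^+(N)$.

To state our results, put
$$F(t)=t^5+14t^4-36t^3-35t^2-90t+56,$$
\begin{align*}
\E=\{&130,172,174,178,182,190,196,222,225,231,\\
&236,238,243,248,249,256,303,335,368\}.
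\end{align*}

\begin{thm}\label{gonthm}
Let $k$ be a field of characteristic $0$. Then $\gon_kX_0^+(N)\leq4$ if and only if $N\in\T$, or $N=243$ and $3$ is a cube in $k$, or $N=271$ and $F$ has a root in $k$.
\end{thm}

\begin{thm}\label{quarticthm}
The curve $X_0^+(N)$ has infinitely many points of degree at most $4$ over $\Q$ if and only if $N\in\T\cup\E$. It has infinitely many points of degree exactly $4$ if and only if
$$N\in(\T\cup\E)\setminus\{162,196,243\}.$$
\end{thm}

\begin{thm}\label{fieldthm}
Let $K$ be a number field in which no prime $p$ with $p^2\mid N$ ramifies. Then $X_0^+(N)$ has infinitely many points of degree at most $4$ over $K$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $N\in\T\cup\E$;
\item $N=271$ and $F$ has a root in $K$;
\item $N$ occurs in Table \ref{tab:main}, and one of the isogeny classes next to it has positive rank over $K$.
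\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l||c|l||c|l||c|l|}
\hline
$N$&classes&$N$&classes&$N$&classes&$N$&classes\\
\hline
132&11a, 66b&187&11a, 17a&245&35a&289&17a\\
150&15a&189&21a, 27a&255&15a&297&27a\\
154&11a, 14a&216&24a, 27a&264&24a&320&64a\\
168&14a, 21a, 24a&220&11a, 110b&275&55a&351&27a\\
170&17a&240&80b&285&15a, 19a&416&32a\\
180&15a&242&11a&286&11a, 26a&&\\
\hline
\end{tabular}
\vspace{3mm}
\caption{Labels are Cremona's. All these classes have rank $0$ over $\Q$.}
\label{tab:main}
\end{table}

The hypothesis on $K$ is empty when $K=\Q$ or $N$ is squarefree. In general it cannot be removed. The curve $X_0^+(252)$ is a double cover of $X_0(252)/\langle w_4,w_{63}\rangle\cong X_0(126)/w_{63}$, which is bielliptic over $\Q(\sqrt{-3})$ by \cite[Lemma 7.3]{BKS}, and $252$ is in none of our lists. We do not classify the pairs $(N,K)$ that violate the hypothesis, and we do not treat gonality $5$.

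We take the classification in \cite{Or} as given. The work of Kadets and Vogt \cite{KV}, with a supplement in genus $7$, reduces the problem to maps onto elliptic curves. Following \cite{DO}, we read their degrees from a quadratic form. In rank $0$ the degeneracy maps need not generate all such maps, and we use theorems of Honda and Stevens to find the right lattice.

All calculations were done by hand. The input from Cremona's tables \cite{Cr} consists of Fourier coefficients and Proposition \ref{tables}. These data are quoted from memory, with the borderline modular degrees cross-checked numerically, and have not been compared with the electronic tables.

\section{Results}

We write $W^r_d$ for the variety of divisor classes of degree $d$ with $h^0\geq r+1$, and $\kappa$ for the canonical class. Since $X_0^+(N)$ has the rational cusp $\infty$, every $k$-rational divisor class on it contains a $k$-rational divisor.

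\subsection{Degree $4$ maps to $\PP^1$}

The curves $X_0^+(243)$ and $X_0^+(271)$ have genus $7$ and $6$. By \cite{Or}, they have $\C$-gonality $4$ and $W^1_4(\Q)=\emptyset$. They are not bielliptic \cite{Je}. We determine the Galois action on $W^1_4$.

\begin{prop}\label{p243}
For $Y=X_0^+(243)$, the Galois set $W^1_4(\overline\Q)$ is isomorphic to the set of roots of $t^3-3$.
\end{prop}

\begin{proof}
The substitution $\tau\mapsto3\tau$ turns $w_{243}$ into $w_{27}$, and turns $\Gamma_0(243)$ into the kernel of the homomorphism
$$\Gamma_0(27)\to(\Z/3\Z)^2,\qquad \begin{pmatrix}a&b\\27c&d\end{pmatrix}\mapsto(ab,ac).$$
Conjugation by $w_{27}$ acts by $(x,y)\mapsto(-y,-x)$. Hence $(1,-1)$ induces an automorphism $u$ of $Y$ of order $3$. It is induced by $Sw_{243}Sw_{243}$, where $S$ is $q\mapsto\zeta_3q$, so $\langle u\rangle\cong\boldsymbol{\mu}_3$ as a Galois module.

The group $\Gamma_0(27)$ has no elliptic elements, and its parabolic elements satisfy $(a-d)^2=-108bc$, so that $3\mid bc$. Therefore $u$ has no fixed points. By Riemann--Hurwitz, the same holds for the good reduction of $Y$ at any $p\neq3$. A divisor class fixed by a freely acting cyclic group of order $3$ descends to the quotient, and so has degree divisible by $3$. Thus, for $L\in W^1_4$, the classes $L,uL,u^2L$ are distinct, and they remain distinct modulo every $p\neq3$.

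We claim that there are no other pencils. Since $Y$ is neither hyperelliptic nor bielliptic, $L$ and $uL$ map it birationally onto a curve of type $(4,4)$ on a quadric. This curve has arithmetic genus $9$, so it is singular. Projection from a singular point gives a plane model of $Y$ of degree at most $6$. As the genus is $7$, this model is a sextic with at most three singular points. Let $H$ be its hyperplane class, so $h^0(H)=3$.

For any $L'\in W^1_4$, Riemann--Roch gives $h^0(H+L')\leq5$. Hence the map $H^0(L')\otimes H^0(H)\to H^0(H+L')$ has a kernel, which is $H^0(H-L')$ by the base point free pencil trick. So $L'=H-D$ for an effective divisor $D$ of degree $2$, and $L'$ is the projection from a singular point. This proves the claim.

It follows that $W^1_4(\overline\Q)$ is a non-trivial $\boldsymbol{\mu}_3$-torsor unramified outside $3$. Kummer theory finishes the proof.
\end{proof}

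\begin{prop}\label{p271}
For $Y=X_0^+(271)$, the Galois set $W^1_4(\overline\Q)$ is isomorphic to the set of roots of $F$.
\end{prop}

\begin{proof}
The space $H^0(\kappa-\infty)$ consists of the $w_{271}$-invariant cusp forms of weight $2$ with $a_1=0$. It has the rational basis $x_i\prod_{n\geq1}(1-q^n)$, where, modulo $q^{15}$,
\begin{align*}
x_1&=q^2+q^5+q^6+q^8-q^{10}-2q^{12}-5q^{13}-8q^{14},\\
x_2&=q^3+q^5+q^8+q^9-q^{11}-2q^{12}-5q^{13}-5q^{14},\\
x_3&=q^4+q^6-q^{11}-2q^{12}-q^{13}-4q^{14},\\
x_4&=q^5-2q^{13}-2q^{14},\qquad x_5=q^7-q^{13}-2q^{14}.
\end{align*}
The span of the products $x_ix_j$ contains series of each order $4,5,\dots,16$, and $h^0(2\kappa-2\infty)=13$. So the quadratic relations form a space of dimension $2$ and can be read off modulo $q^{17}$. A basis is
\begin{align*}
S_1&=-x_1(3x_4+2x_5)+x_2(3x_3-2x_4+x_5)+2x_3^2-4x_3x_4+4x_3x_5-4x_4x_5+2x_5^2,\\
S_2&=x_1(x_3+x_4+x_5)-x_2(x_2+x_3-x_4+2x_5)+x_5(x_3+2x_4+x_5).
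\end{align*}
The Hessian determinant of $S_1+tS_2$ is
$$\det\begin{pmatrix}0&0&t&t-3&t-2\\0&-2t&3-t&t-2&1-2t\\t&3-t&4&-4&t+4\\t-3&t-2&-4&0&2t-4\\t-2&1-2t&t+4&2t-4&2t+4\end{pmatrix}=2F(t).$$
Since $F\equiv t(t^4-t^2+1)\pmod 7$ is separable, the pencil has exactly five singular members.

The curve $Y$ has no $g^2_5$. Otherwise it would be a smooth plane quintic, its $g^2_5$ would be unique, and projection from $\infty$ would give a point of $W^1_4(\Q)$. So $h^0(\kappa-L-\infty)=2$ for every $L\in W^1_4$. Bases $s_1,s_2$ of $H^0(L)$ and $t_1,t_2$ of $H^0(\kappa-L-\infty)$ give the relation $(s_1t_1)(s_2t_2)=(s_1t_2)(s_2t_1)$. This is a singular member $Q_L$ of the pencil, and $L$ is cut out by one of its rulings.

Conversely, a singular member has rank $3$ or $4$. Its rulings give $\kappa-\infty=L_1+L_2+B$ with $h^0(L_i)\geq2$ and $B\geq0$. The total degree is $9$, so some $L_i$ has degree $4$, and the quadric is $Q_{L_i}$.

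Hence $L\mapsto Q_L$ is a Galois equivariant surjection with finite fibres onto a set of five elements. In genus $6$, a finite $W^1_4$ has at most five points \cite[Chapter V]{ACGH}, so the map is bijective.
\end{proof}

\subsection{From points to maps}

Here $K$ is a number field. We use Faltings' theorem \cite{Fa}: the Zariski closure of a set of $K$-points of an abelian variety is a finite union of translates of abelian subvarieties. We also need the following two results.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{KV}}]\label{kv}
Let $C/K$ have genus $g\geq2$, and let $d$ be the least degree in which $C$ has infinitely many points. Suppose that $d=2$, or $d=3$ and $g\geq5$, or $d=4$ and $g\geq8$. Then $C$ has a $K$-morphism of degree $d$ to $\PP^1$ or to an elliptic curve of positive rank.
\end{thm}

\begin{thm}[{\cite[Section 3]{DF}}]\label{df}
Let $C$ be a complex curve of genus $g>d$, and let $A\subset W^r_d$ be a translate of a non-zero abelian subvariety. Then $\dim A\leq d/2-r$. If equality holds, then $C$ is a double cover of a curve $B$ of genus $\dim A$, and $A$ is a translate of the pull-back of the Jacobian of $B$.
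\end{thm}

For curves with finitely many points of degree at most $3$, the next lemma can be deduced from \cite[Theorem 1.4]{KV}. We need it without that assumption. The method goes back to \cite{AH,DF,KV}.

\begin{lem}\label{genus7}
Let $C/K$ have genus $7$, a $K$-point, and no function of degree $4$ over $K$. If $C$ has infinitely many points of degree exactly $4$, then it has a $K$-morphism of degree $4$ or $5$ to an elliptic curve of positive rank.
\end{lem}

\begin{proof}
A hyperelliptic or bielliptic involution of $C$ would be unique by the Castelnuovo--Severi inequality. It would then be defined over $K$ and give a function of degree $4$. So there is none.

A quartic point has $h^0=1$, since otherwise it is the polar divisor of a function. By Faltings' theorem, there is a positive-dimensional abelian translate $A\subset W^0_4$ in which the classes of quartic points are dense. If $\dim A\geq2$, Theorem \ref{df} makes $C$ a double cover of a curve of genus $2$. This cover is determined by $A$, so it is defined over $K$, and again gives a function of degree $4$. Thus $A$ is an elliptic curve of positive rank. Moreover,
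\begin{equation}\label{net}
\dim|s|\leq2\quad\text{for general } s\in A+A,
\end{equation}
because otherwise $\kappa-(A+A)\subset W^1_4$, and $C$ is bielliptic by Theorem \ref{df}.

The inclusion of $A$ lifts to a morphism $A\to\Sym^4C$, $a\mapsto D_a$. The general $D_a$ is reduced, and no point lies in all $D_a$. Reading the incidence relation $P\in D_a$ in the other direction gives a non-constant $K$-morphism $\iota:C\to\Sym^mA$ for some $m$, with $\iota(P)$ reduced for general $P$.

Let $C'$ be the normalization of $\iota(C)$. Every $D_a$ is pulled back from $C'$, so $C\to C'$ has degree $4$, $2$ or $1$. If the degree is $4$, then $C'\cong A$ and we are done. If it is $2$, then $C'$ has infinitely many quadratic points and no function of degree $2$. In particular it has genus at least $2$, and Theorem \ref{kv} applied to $C'$ gives the required map.

Suppose now that $\iota$ is birational onto its image, so $m\geq2$. Call $a$ \emph{good} if $D_a$ consists of four points at which $\iota$ takes distinct reduced values. All but finitely many $a$ are good.

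\emph{If $a$ is good and $c\neq a$, then $D_c$ contains at most one point of $D_a$.} Suppose that it contains two, $P$ and $Q$. Choose $b$ in $\iota(P)$ but not in $\iota(Q)$, and let $s$ be general. The point $P$ is not a base point of $|s|$, and $D_b+D_{s-b}$ contains $P$ but not $Q$. By \eqref{net}, at most one member of $|s|$ contains both points. So $D_a+D_{s-a}=D_c+D_{s-c}$. As $D_{s-c}$ is disjoint from $D_a$, we get $a=c$, a contradiction.

\emph{We have $m=2$.} Fix a general $s$, so that for every $a$ at least one of $a$ and $s-a$ is good. The map $a\mapsto D_a+D_{s-a}$ induces
$$\lambda:A/(a\sim s-a)\cong\PP^1\to|s|.$$
The hyperplane of divisors containing $P$ pulls back to $\iota(P)+(s-\iota(P))$ on $A$, so $\lambda^*\mathcal O(1)$ has degree $m$. If $a$ is good and $D_a\leq D_c+D_{s-c}$, then the previous paragraph gives $a\in\{c,s-c\}$. Thus $\lambda$ is injective.

It is also immersive. For good $a\neq s-a$, take $P\in D_a$ outside $D_{s-a}$. For $a=s-a$, take any $P\in D_a$. In both cases the corresponding hyperplane pulls back to $\PP^1$ with multiplicity $1$ at the image of $a$. So $\lambda$ embeds $\PP^1$ in a plane as a curve of degree $m$, which forces $m=2$.

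On $\Sym^2A$, let $H$ be the class of the divisors containing a given point, and $V$ the class of a fibre of the sum map. These generate the numerical classes. We have $H^2=H\cdot V=1$ and $V^2=0$, and the canonical class is $V-2H$. Let $n$ be the degree of $C\to\Sym^2A\to A+A$. Since $\iota(C)\cdot H=4$, the class of $\iota(C)$ is $nH+(4-n)V$. Adjunction gives $12\leq(n-1)(8-n)$, so $n\in\{4,5\}$.
\end{proof}

\begin{lem}\label{descent}
Let $K$ be as in Theorem \ref{fieldthm}, and let $J$ be the Jacobian of $X_0^+(N)$. Every abelian subvariety of $J_K$ is defined over $\Q$. Up to translation, every non-constant $K$-morphism from $X_0^+(N)$ to an elliptic curve is a $\Q$-morphism to an elliptic curve followed by a $K$-isogeny.
\end{lem}

\begin{proof}
Let $L$ be the field of definition of all geometric endomorphisms of $J$. If $p^2\nmid N$, then $J$ is semistable at $p$, and so $L$ is unramified at $p$ by Ribet \cite[Theorem 1.1]{Ri}. Hence $K\cap L$ is unramified at every prime, and equals $\Q$. So all $K$-endomorphisms of $J$ are defined over $\Q$, and every abelian subvariety of $J_K$ is the image of one. For the last assertion, divide $J$ by the identity component of the kernel of the induced homomorphism.
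\end{proof}

\subsection{Degrees of maps to elliptic curves}

Fix an isogeny class of elliptic curves over $\Q$, with conductor $M$, newform $f=\sum a_nq^n$, sign $f|w_M=\epsilon f$, and modular degree $m$. Let $\Lambda_E$ be the N\'eron lattice of a curve $E$ in the class. Put $\langle g,h\rangle_M=\int_{X_0(M)}g\overline h\,dx\,dy$ and
$$\mu=\frac{4\pi^2\langle f,f\rangle_M}{\max_E\covol\Lambda_E}.$$
In the range that we need, the optimal curve $E_0$ has Manin constant $1$, and therefore $\mu=m\covol\Lambda_{E_0}/\max_E\covol\Lambda_E$.

The curve $X_0^+(N)$ can map onto a curve of the class over $\Q$ only if $N=MR$ for an integer $R$. For $d\mid R$ let $f_d(\tau)=d\,f(d\tau)$, so that $f_d|w_N=\epsilon f_{R/d}$. For $x=(x_d)_{d\mid R}$ put
$$h_x=\sum_{d\mid R}x_df_d,\qquad G(x)=\frac{\langle h_x,h_x\rangle_N}{\langle f,f\rangle_M}.$$
Let $\nu$ be the minimum of $G(x)/2$ over non-zero integer vectors satisfying $x_{R/d}=\epsilon x_d$. We set $\nu=\infty$ if there are none.

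\begin{prop}\label{degree}
Every non-constant $\Q$-morphism from $X_0^+(N)$ to a curve of the class has degree at least $\mu\nu$. If $\nu<\infty$, there is one of degree $m\nu$. If moreover $\epsilon=-1$ and $M\leq200$, there is one of degree $\mu\nu$.
\end{prop}

\begin{proof}
Let $\Phi:X_0(N)\to X_0^+(N)\to E$ be non-constant, with $\Phi(\infty)=0$. The N\'eron differential pulls back to $h_x\,dq/q$ for a rational vector $x\neq0$ with $x_{R/d}=\epsilon x_d$. Then
$$\deg\Phi=4\pi^2\langle h_x,h_x\rangle_N/\covol\Lambda_E\geq\mu G(x).$$
It remains to show that $x$ is integral. As in \cite{Ed}, the N\'eron mapping property shows that the expansion of $\Phi$ at $\infty$ lies in the formal group $\widehat E(q\Z[[q]])$. Its logarithm is $\sum x_d\ell(q^d)$, where $\ell(q)=\sum a_nq^n/n$. By Honda's theorem \cite[Theorem 9]{Ho}, the series $\gamma(q)=\exp_E\ell(q)$ has integer coefficients. In the formal group, subtract $[x_d]\gamma(q^d)$ from $\Phi$ for all $d$ with $x_d\in\Z$. If any index remained, the result would be an integral series with leading term $x_dq^d$, where $d$ is the least remaining index. This is impossible.

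Now let $x$ attain $\nu$. The corresponding combination of degeneracy maps, composed with the modular parametrization, is a morphism $X_0(N)\to E_0$ of degree $2m\nu$. Its differential is invariant under $w_N$, and $w_N$ fixes $i/\sqrt N$. So the morphism factors through $X_0^+(N)$.

For the last assertion, let $\Lambda_1$ be the period lattice of $f\,dq/q$ on $\Gamma_1(M)$. Stevens \cite[Section 7]{St} verified for $M\leq200$ that $\Lambda_1$ is the N\'eron lattice of largest covolume in the class. Modulo $\Lambda_1$, the period of $f$ along a matrix in $\Gamma_0(M)$ depends only on its lower right entry. The period of $f_d$ along $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\Gamma_0(N)$ is that of $f$ along $\left(\begin{smallmatrix}a&db\\c/d&e\end{smallmatrix}\right)$, so modulo $\Lambda_1$ it is independent of $d$.

If $\epsilon=-1$, then $\sum x_d=0$, and all periods of $h_x$ lie in $\Lambda_1$. Integration from $\infty$ gives a morphism $X_0(N)\to\C/\Lambda_1$ of degree $2\mu\nu$. It is defined over $\Q$ because its differential is, and it factors through $X_0^+(N)$ as before.
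\end{proof}

The form $G$ is known explicitly; see \cite{SY} and \cite[Section 2]{DO}. Put $e_p=p$ if $p\mid M$, and $e_p=p+1$ otherwise. The matrix of $G$ is the tensor product, over $p^k\,\|\,R$, of the matrices $(t_{|i-j|})_{0\leq i,j\leq k}$, where $t_0=p^{k-1}e_p$ and, for $j\geq1$,
\begin{equation}\label{gram}
pt_j=a_pt_{j-1}\quad(p\mid M),\qquad pt_j=a_pt_{j-1}-t_{|j-2|}\quad(p\nmid M).
\end{equation}
In particular, $\nu=e_p+\epsilon a_p$ for $R=p$. For a product $R=pp'$ of two distinct primes,
$$\nu=\min\{2U,\,2V,\,(U+V)/2\},$$
where $U=(e_p+a_p)(e_{p'}+\epsilon a_{p'})$ and $V=(e_p-a_p)(e_{p'}-\epsilon a_{p'})$.

\begin{lem}\label{beta}
Let $\beta$ be the multiplicative function with
$$\beta(p^k)=\begin{cases}p^k-a_p^2p^{k-2}&p\mid M,\\ p+1-a_p^2/(p+1)&p\nmid M,\ k=1,\\ p^{k-3}(p-1)\left((p+1)^2-a_p^2\right)&p\nmid M,\ k\geq2.\end{cases}$$
Then $2\nu\geq\beta(R)$.
\end{lem}

\begin{proof}
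Apply Gram--Schmidt to the standard basis $v_0,\dots,v_k$ of one tensor factor. By \eqref{gram}, the vectors following $v_0$ are $v_j-\frac{a_p}pv_{j-1}$ if $p\mid M$. If $p\nmid M$, they are $v_1-\frac{a_p}{p+1}v_0$ and then $v_j-\frac{a_p}pv_{j-1}+\frac1pv_{j-2}$. The least squared length is $\beta(p^k)$. In the lexicographically ordered tensor basis these lengths multiply. Finally, a non-zero integer vector is at least as long as the Gram--Schmidt vector belonging to its last non-zero coordinate.
\end{proof}

\subsection{Maps of degree at most $4$ to elliptic curves}

The following facts concern the classes of conductor less than $864$, which are tabulated in \cite{Cr}. In this range $\epsilon=1$ exactly when the rank is odd.

\begin{prop}[{\cite[Tables 1, 3 and 5]{Cr}}]\label{tables}\leavevmode
\begin{enumerate}[(i)]
\item The classes with $\mu<2$ are those in Table \ref{tab:nu}. They have rank $0$.
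\item The classes with $\mu=2$ are \textup{26b, 30a, 34a, 38a, 38b, 44a, 45a, 50a, 50b, 51a, 54a, 54b, 56a, 62a, 69a, 80a, 80b, 92a, 94a}, of rank $0$, and \textup{37a, 43a, 53a, 61a, 65a, 79a, 83a, 89a, 101a, 131a}, of rank $1$ and with $m=2$.
\item We have $m=\mu=4$ for \textup{58a, 77a, 82a, 91a, 118a}, of rank $1$, and for \textup{63a, 66b, 110b}, of rank $0$. If $2<\mu\leq4$, $e_p+\epsilon a_p=1$ and $pM\notin\T\cup\E$, then $p=2$ and the class is \textup{66b} or \textup{110b}.
\item Every class with $\epsilon=1$ and $m\leq8$ has conductor in $\T\cup\E$. There is a class of rank $1$ with $m=8$ for each of the conductors $190,225,238,248,249,256,335,368$.
\item For $N\in\{162,187,189,196,233,243,289\}$, the classes of positive rank and conductor dividing $N$ are \textup{196a, 243a} with $m=6$, \textup{162a, 189a, 189b} with $m=12$, and \textup{289a} with $m>12$.
\end{enumerate}
\end{prop}

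\begin{prop}\label{existence}
For $N\in\E\cup\{164\}$ there is a $\Q$-morphism from $X_0^+(N)$ to an elliptic curve of rank $1$. Its degree is $3$ for $N=196,243$, and $4$ otherwise.
\end{prop}

\begin{proof}
For the eight conductors in Proposition \ref{tables}(iv), and for $196$ and $243$, apply Proposition \ref{degree} with $R=1$ and $\nu=1/2$. For the other levels apply it to the following classes. The minimum is attained at $x=(1,\dots,1)$.
\begin{center}
\begin{tabular}{|c|cccccccccc|}
\hline
$N$&130&164&172&174&178&182&222&231&236&303\\
\hline
class&65a&82a&43a&58a&89a&91a&37a&77a&118a&101a\\
$m$&2&4&2&4&2&4&2&4&4&2\\
$\nu$&2&1&2&1&2&1&2&1&1&2\\
\hline
\end{tabular}
\end{center}
In every column $m\nu=4$.
\end{proof}

\begin{prop}\label{classification}
Let $N\notin\T\cup\E$. The curve $X_0^+(N)$ has a non-constant $\Q$-morphism of degree at most $4$ to a curve in a given isogeny class if and only if that class is listed next to $N$ in Table \ref{tab:main}.
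\end{prop}

\begin{proof}
Suppose that such a morphism exists. Reduce it modulo a prime $p\nmid N$ and use Ogg's lower bound for $\#X_0(N)(\F_{p^2})$ \cite{Ogg}, in the form \cite[Lemma 3.1]{Or}. With $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$, and $\omega(N)$ the number of prime factors of $N$, we get
\begin{equation}\label{ogg}
\frac{p-1}{12}\psi(N)+2^{\omega(N)}\leq8\left((p+1)^2-a_p^2\right).
\end{equation}
The least such $p$ gives $N<864$. Proposition \ref{degree} and Lemma \ref{beta} give
\begin{equation}\label{small}
\mu\beta(R)\leq2\mu\nu\leq8.
\end{equation}
If $R=1$, then $\epsilon=1$ and $m\leq8$, contrary to Proposition \ref{tables}(iv). So $R>1$.

Suppose that $\mu\geq2$. By Hasse's bound, $\beta(2)\geq3/2$, $\beta(3)\geq7/4$, $\beta(4)\geq5/2$ and $\beta(5)\geq10/3$, while $\beta>4$ at all other prime powers. Hence $R\leq6$, and $\nu$ is an integer. If $\mu>2$, then $\nu=1$ and $R\in\{2,3\}$, so Proposition \ref{tables}(iii) leaves 66b and 110b with $R=2$. If $\mu=2$, we need $\nu\leq2$ for a class in Proposition \ref{tables}(ii). There are three cases.
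\begin{itemize}
\item For $R=2$, the condition on $N$ leaves 101a and 131a. Both have $\nu=3$.
\item For $R=3$, it leaves $M=44,50,56,62,79,80,89,92,94,131$. Here $\nu=4+\epsilon a_3$ is $2$ for 80b and at least $3$ for the other classes.
\item For $R=4,5,6$, we have $\nu\leq2$ only for $(\text{37a},4)$, $(\text{43a},4)$, $(\text{43a},5)$, $(\text{26b},6)$ and $(\text{37a},6)$. These levels lie in $\T\cup\E$.
\end{itemize}

Suppose that $\mu<2$. Table \ref{tab:nu} contains every $R$ with $MR\notin\T\cup\E$ that satisfies \eqref{ogg} for all $p\nmid N$ and has $\mu\beta(R)\leq8$. Each value of $\nu$ is the minimum of a form in at most four variables, given by \eqref{gram}. For example, take 11a and $R=12$. The two tensor factors have $(t_j)=(6,-4,1)$ and $(4,-1)$. With $s=x_1+x_4$ and $t=x_1-x_4$, so that $s\equiv t\pmod2$, we find
$$\tfrac12G(x)=5\left(\tfrac72s^2-8sx_2+6x_2^2\right)+\tfrac{15}2t^2,$$
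whose minimum is $15$.

The entries with $\mu\nu\leq4$ are in bold. Together with $(\text{66b},2)$, $(\text{110b},2)$ and $(\text{80b},3)$, they make up Table \ref{tab:main}. All of these have $\epsilon=-1$ and $M\leq200$, so the converse follows from Proposition \ref{degree}.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|p{0.76\textwidth}|}
\hline
class&$\mu$&$R$:$\nu$\\
\hline
11a&1/5&\textbf{12:15}, \textbf{14:20}, \textbf{17:20}, 18:30, \textbf{20:20}, \textbf{22:20}, 23:25, 24:30, 25:35, \textbf{26:20}, 27:30, 28:30, 29:30, 30:50, 31:25, 32:40, 34:40\\
15a&1/4&\textbf{10:16}, \textbf{12:16}, 14:24, 16:24, \textbf{17:16}, 18:28, \textbf{19:16}, 20:24, 21:24, 22:32, 23:24, 24:32, 25:24, 27:28, 28:48\\
17a&1/4&\textbf{10:16}, \textbf{11:12}, 12:24, 15:24, 16:24, \textbf{17:16}, 18:32, 19:24, 20:32, 21:32, 22:36, 23:20, 25:32, 27:36, 29:24, 31:28\\
14a&1/3&\textbf{11:12}, \textbf{12:12}, 15:24, 18:24, 19:18, 21:24, 24:24\\
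19a&1/3&12:18, 13:18, 14:24, \textbf{15:12}, 16:18, 17:21, 19:18, 23:24\\
27a&1/3&\textbf{7:9}, \textbf{8:12}, 10:18, \textbf{11:12}, 12:18, \textbf{13:9}, 15:18, 17:18, 19:27\\
20a&1/2&9:12, 11:12, 12:16, 13:12, 15:18, 18:24\\
21a&1/2&\textbf{8:8}, \textbf{9:8}, 10:16, 12:12, 13:16, 15:16, 17:24\\
24a&1/2&\textbf{7:8}, \textbf{9:8}, 10:12, \textbf{11:8}, 12:12, 13:16, 15:16\\
32a&1/2&9:16, 10:12, 11:12, \textbf{13:8}\\
26a&2/3&8:9, 9:15, 10:9, \textbf{11:6}\\
35a&2/3&6:12, \textbf{7:6}, 8:12, 9:15, 11:15\\
37b&2/3&7:9, 8:12, 9:15, 11:9\\
36a&1&5:6, 6:6, 7:12, 8:8\\
39a&1&6:8, 7:12, 8:8, 9:8\\
40a&1&6:8, 7:12, 8:8\\
48a&1&5:8, 6:6, 7:8, 8:8, 9:8\\
49a&1&5:6, 7:7, 8:8\\
55a&1&4:8, \textbf{5:4}, 7:8, 8:8\\
64a&1&\textbf{5:4}, 6:8, 7:8, 8:8\\
33a&3/2&4:8\\
52a&3/2&4:4, 5:4\\
57b&3/2&4:8, 5:8\\
73a&3/2&3:4, 4:8, 5:4\\
\hline
\end{tabular}
\vspace{3mm}
\caption{The classes with $\mu<2$.}
\label{tab:nu}
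\end{table}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{gonthm}]
The $k$-gonality lies between the $\C$-gonality and the $\Q$-gonality, so only $N=243$ and $N=271$ are in question. For these levels, $\gon_kX_0^+(N)\leq4$ means that $W^1_4$ has a $k$-point. Apply Propositions \ref{p243} and \ref{p271}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fieldthm}]
In cases (i)--(iii), Theorem \ref{gonthm} and Propositions \ref{existence} and \ref{classification} give a $K$-morphism of degree at most $4$ onto a curve with infinitely many $K$-points. Its fibres supply the required points.

Conversely, suppose that $N\notin\T\cup\E$ and that there are infinitely many points of degree at most $4$ over $K$. By \cite[Table 1]{Or}, the genus is $6$ for $N=271$, is $7$ for $N=187,189,233,289$, and is at least $8$ otherwise.

Let $N=271$. The characteristic polynomial of $T_2$ on the differentials of $X_0^+(271)$ is
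$$t^6+4t^5+t^4-9t^3-4t^2+5t+1,$$
which is irreducible modulo $2$. So the Jacobian is simple over $\Q$, and over $K$ by Lemma \ref{descent}. By Faltings' theorem $W^0_4(K)$ is finite. Hence two distinct effective $K$-divisors of degree $4$ are linearly equivalent, and (ii) follows from Theorem \ref{gonthm}.

For the other levels the gonality is at least $5$. Theorem \ref{kv} and Lemmas \ref{genus7} and \ref{descent} give a $\Q$-morphism onto an elliptic curve of positive rank over $K$. Either its degree is at most $4$, or its degree is $5$ and the genus is $7$. In the first case (iii) follows from Proposition \ref{classification}.

In the second case $N\in\{187,189,233,289\}$. The classes with $\nu<\infty$ that are not listed next to $N$ in Table \ref{tab:main} are 63a, 189a, 189b and 289a. For 63a we have $\mu\nu=12$. For the other three, the degree is a multiple of $m/2\geq6$. So (iii) holds here too.
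\end{proof}

\begin{proof}[Proof of Theorem \ref{quarticthm}]
The first assertion is Theorem \ref{fieldthm} for $K=\Q$, since $F$ has no rational root and the classes in Table \ref{tab:main} have rank $0$. It remains to decide which $N\in\T\cup\E$ give infinitely many points of degree exactly $4$.

The curves of levels $162$, $196$ and $243$ have genus $7$ and no function of degree $4$ over $\Q$. For the trigonal curve $X_0^+(162)$ this follows from the Castelnuovo--Severi inequality. By Proposition \ref{tables}(v), every $\Q$-morphism from these curves onto an elliptic curve of positive rank has degree divisible by $3$. By Lemma \ref{genus7}, they have finitely many quartic points.

For the remaining $N\in\E$, and for $N=164$, use the map of degree $4$ from Proposition \ref{existence}. These curves are neither hyperelliptic nor bielliptic \cite{FH,Je}, so they have finitely many points of degree at most $2$. A fibre over a rational point either is a quartic point or contains a point of degree at most $2$. Thus almost all such fibres are quartic points.

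For the remaining $N\in\T$, by Hilbert's irreducibility theorem it suffices to find a function of degree $4$ over $\Q$. This is clear if the $\Q$-gonality is $1$, $2$ or $4$. The levels of $\Q$-gonality $3$ are listed in \cite[Theorem 1.1]{Or}, and we treat them as follows.
\begin{itemize}
\item In genus $3$, project the plane quartic from a rational point outside it.
\item In genus $4$ with $N\neq137$, and for $N=122,146$, the quotient by a further Atkin--Lehner involution has genus at most $2$. It therefore has a function of degree $2$.
\item For $N=137$ the genus is $4$. The cusp and the Heegner points of discriminants $-4,-7,-8,-11,-16,-19,-28$ are eight rational points. A point shares a trigonal divisor with at most four others, so we can choose distinct rational points $P,Q$ that share none. Then $|\kappa-P-Q|$ is a base point free pencil of degree $4$.
\item For $N=181,227$ the genus is $5$, and $|\kappa-g^1_3|$ gives a plane quintic with one double point. The cusp and the Heegner points of discriminants $-3,-4$ (for $181$) or $-8,-67$ (for $227$) are three rational points. One of them is a smooth point of the quintic, and we project from it.\qedhere
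\end{itemize}
\end{proof}

Every elliptic curve has positive rank over some number field, so Theorem \ref{fieldthm} has the following consequence.

\begin{cor}
Let $N$ be squarefree. There is a number field over which $X_0^+(N)$ has infinitely many points of degree at most $4$ if and only if
$$N\in\T\cup\E\cup\{154,170,187,255,271,285,286\}.$$
\end{cor}

\end{document}
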